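\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\Gm{\mathbb G_m}
\def\X{\mathcal X}
\def\HH{\mathcal H}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nrd}{Nrd}

\begin{document}

\title[Complex cobordism of $BE_7$]{On the complex cobordism of the classifying space of $E_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

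\begin{abstract}
We prove the conjecture of Kono and Yagita for the simply connected Lie group $E_7$. The complex cobordism of its classifying space is torsion-free and vanishes in odd degrees, and all its Morava $K$-theories are concentrated in even degrees. The new case is the prime $2$. We deduce evenness from a K\"unneth formula for Chow groups by decomposing the diagonal of a compact orbifold. The K\"unneth formula is then verified for a subgroup of type $D_6\times A_1$ through an explicit stratification.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group and $p$ a prime. If the homology of $G$ has $p$-torsion, then the mod $p$ cohomology of the classifying space $BG$ has many classes of odd degree. A.~Kono and N.~Yagita \cite{KY} observed that this feature disappears in Brown--Peterson cohomology in all the examples they computed. They conjectured that $BP^*(BG)$ is always torsion-free and concentrated in even degrees.

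The question is governed by the Morava $K$-theories $K(n)$. By a theorem of Ravenel, Wilson and Yagita \cite{RWY}, both properties hold as soon as every $K(n)^*(BG)$ is concentrated in even degrees. This is a real condition on the group, since Kriz \cite{Kr} found a finite group with Morava $K$-theory in odd degree. The question also matters in algebraic geometry, where complex cobordism provides the target of Totaro's refined cycle map on the Chow ring of $BG$ \cite{To99}.

Positive results have been obtained one family at a time. Kono and Yagita treated the orthogonal groups and a number of groups of small rank, see also \cite{KW}. The special orthogonal groups were completed by Inoue and Yagita \cite{IY}. Kameko and Yagita \cite{KaY} used the Adams spectral sequence to treat $PU(p)$ and several exceptional groups at odd primes, among them $E_7$ at the prime $3$. For $E_7$ this leaves the prime $2$, which to our knowledge has remained open. Here the input of the spectral sequence is a ring with fourteen generators \cite{KMS}.

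In this paper, we settle this case. We show that
\[
K(n)^{\mathrm{odd}}(BE_7)=0
\]
at the prime $2$ for all $n\geqslant1$, where $E_7$ is simply connected. Hence the conjecture holds for this group at all primes. We make no claim about $E_8$ or about the adjoint group of type $E_7$.

The proof does not use the cohomology ring of $BE_7$. Instead, we regard $BG$ as an algebraic stack and cut it into simple pieces. This stratification method was introduced for Chow rings by Vezzosi \cite{Ve} and applied to K\"unneth formulas by Totaro \cite{To16}. The choice of representations with an open orbit in projective space follows the work of Rost and Garibaldi on cohomological invariants \cite{Ga}. In contrast to $BG$, our pieces do have odd cohomology. To overcome this difficulty, we prove that a K\"unneth formula for Chow groups already forces evenness. The argument combines a decomposition of the diagonal in the manner of Bloch and Srinivas \cite{BS} with Poincar\'e duality for orbifolds in Morava $K$-theory, which is due to Cheng \cite{Ch}.

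Section \ref{mainSec} states the main result and reduces it to two propositions. The first is proved in Section \ref{toolSec}. The second is proved in Sections \ref{acSec}--\ref{dSec}, where we pass through groups of increasing complexity.

\bigbreak
\begin{center}{\bf\large Part I: Statements and general tools}\end{center}

\section{Main theorem and plan of the proof}\label{mainSec}

\subsection{Conventions}
All varieties and groups are defined over $\C$. A linear algebraic group is the semidirect product of its unipotent radical and a reductive subgroup, which we call its \emph{reductive part}. A reductive group and its maximal compact subgroup have homotopy equivalent classifying spaces. We write $C_r$ for the cyclic group of order $r$ and $S\wr C_2=(S\times S)\rtimes C_2$. In a quotient of a product by $\mu_2$ or $\Gm$, this subgroup is embedded diagonally in the centre.

The coefficient ring $K(n)_*=\mathbb F_p[v_n^{\pm1}]$ is a graded field concentrated in even degrees. Hence $K(n)$-cohomology is dual to $K(n)$-homology. We call a group $G$ \emph{even at $p$} if $K(n)^{\mathrm{odd}}(BG)=0$ for all $n\geqslant1$. For $p=2$ the product of $K(n)$ is not commutative. This plays no role below, because we only multiply by classes coming from complex cobordism.

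\subsection{K\"unneth stacks}
By a \emph{stack} we mean a quotient $[X/G]$ of a scheme of finite type by a linear algebraic group. Its Chow groups are the equivariant Chow groups of \cite{EG}. They are graded by dimension and vanish above the dimension of the stack.

\begin{definition}
A stack $\X$ is \emph{K\"unneth} if the exterior product
\[
\CH_*(\X)\otimes\CH_*(Z)\longrightarrow\CH_*(\X\times Z)
\]
is surjective for every variety $Z$. A group $G$ is \emph{K\"unneth} if $BG$ is.
\end{definition}

This is the surjectivity part of the Chow K\"unneth property of \cite{To16}. Our main result is the following.

\begin{theorem}\label{mainThm}
The simply connected group $E_7$ is even at every prime.
\end{theorem}

It rests on one general statement and one computation.

\begin{proposition}[Evenness criterion]\label{critProp}
A connected semisimple group which is K\"unneth is even at every prime.
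\end{proposition}

Fix a half-spin representation $\Sigma$ of $\Spin_{12}$. Let $\epsilon$ be the central element that acts trivially on $\Sigma$ and by $-1$ on the vector representation. Put
\[
G_1:=(\Spin_{12}\times\SL_2)/\langle(\epsilon,-1)\rangle .
\]

\begin{proposition}\label{g1Prop}
The group $G_1$ is K\"unneth.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{mainThm}]
The subgroup of type $D_6\times A_1$ in $E_7$ is $G_1$, since the faithful representation of dimension $56$ restricts to $(\C^{12}\otimes\C^2)\oplus\Sigma$, see \cite{Ad}. The Euler characteristic of $E_7/G_1$ is
\[
\frac{|W(E_7)|}{|W(D_6)|\cdot|W(A_1)|}=\frac{2903040}{23040\cdot2}=63 .
\]
By the Becker--Gottlieb transfer \cite{BG}, the space $BE_7$ is $2$-locally a stable retract of $BG_1$. Thus, Propositions \ref{critProp} and \ref{g1Prop} give the case $p=2$. The case $p=3$ is the theorem of Kameko and Yagita \cite{KaY}. For $p\geqslant5$, already the mod $p$ cohomology of $BE_7$ is concentrated in even degrees.
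\end{proof}

\begin{corollary}
The ring $MU^*(BE_7)$ is torsion-free and concentrated in even degrees. For every prime, the same holds for $BP^*(BE_7)$, and
\[
K(n)^*(BE_7)\cong K(n)^*\widehat\otimes_{BP^*}BP^*(BE_7)\qquad(n\geqslant1).
\]
\end{corollary}

\begin{proof}
Landweber \cite{La} showed that there are no $\lim^1$-terms in the complex cobordism of the classifying space of a compact Lie group. For a space of finite type without such terms, the assertions on $BP$ follow from the evenness of all Morava $K$-theories by \cite[Thms.~1.8 and 1.9]{RWY}. Finally, $MU^*(BE_7)$ embeds in the product of the groups $MU_{(p)}^*(BE_7)$, and $MU_{(p)}$ is a product of even suspensions of $BP$.
\end{proof}

\section{Tools for the proof}\label{toolSec}

\subsection{Permanence properties}
The first four of the following rules are standard, compare \cite{To16}.

\begin{lemma}\label{ruleLem}
Let $\X$ be a stack.
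\begin{enumerate}
\item[(i)] If $\X$ is K\"unneth, then so is every open substack. If a closed substack and its complement are K\"unneth, then so is $\X$.
\item[(ii)] A torsor under a vector bundle on $\X$ is K\"unneth if and only if $\X$ is. In particular, in $[X/G]$ we may replace $G$ by its reductive part.
\item[(iii)] Let $V$ be a vector bundle of positive rank on $\X$. If one of $\X$, $V\setminus0$, $\PP(V)$ is K\"unneth, then all three are. A torsor over $\X$ under a product of general linear groups is K\"unneth if and only if $\X$ is. The same holds for Grassmann bundles.
\item[(iv)] The stack $\X\times B\mu_r$ is K\"unneth if and only if $\X$ is. If a group maps onto a torus, then it is K\"unneth if and only if the kernel is.
\item[(v)] Let $S\wr C_2$ act on $Y$, where the reductive part of $S$ is a product of general linear groups. If $Y$ and $[Y/C_2]$ are K\"unneth, then so is $[Y/(S\wr C_2)]$.
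\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) follows from the localization sequence. Assertion (ii) is homotopy invariance, applied in the second case to a filtration of the unipotent radical by vector groups.

For (iii), let $r$ be the rank of $V$. If $\X$ is K\"unneth, then so is $V\setminus0$ by (i) and (ii). The converse follows by descending induction on $i$ from the exact sequence
\[
\CH_{i+r}(\X\times Z)\xrightarrow{c_r(V)}\CH_i(\X\times Z)\to\CH_{i+r}((V\setminus0)\times Z)\to0 .
\]
Choosing the vectors of a frame one after the other gives the assertion on torsors. The assertions on projective and Grassmann bundles follow by framing the tautological subbundle.

Both statements in (iv) concern torsors under tori. For the first one, note that $\X$ and $\X\times B\mu_r$ are $\Gm$-torsors over $\X\times B\Gm$.

In (v), we may assume that $S=\GL_r\times S'$ is reductive, and argue by induction on its dimension. The group $S\wr C_2$ has two orbits on $(\C^r\oplus\C^r)\setminus0$. The reductive part of one stabilizer is a product of general linear groups, and that of the other is $(\GL_{r-1}\times S')\wr C_2$. The quotients of $Y$ by these stabilizers are K\"unneth by (iii) and by induction, respectively. Now apply (i) and (iii).
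\end{proof}

We use this lemma without further mention. A stack is called \emph{linear over $\X$} if it is an open substack of a vector bundle over $\X$. It is then K\"unneth whenever $\X$ is. For groups, we obtain two principles. If $G$ has finitely many orbits on $V\setminus0$ or on $\PP(V)$, for a representation $V\neq0$, and all stabilizers are K\"unneth, then $G$ is K\"unneth. Conversely, if $G$ is K\"unneth, then so is the stabilizer of an open orbit in a representation or in one of its Grassmannians.

\subsection{Proof of the evenness criterion}

\begin{proof}[Proof of Proposition \ref{critProp}]
Write $K=K(n)$ and embed $G$ in $\SL(V)$. Let $U_r$ be the variety of surjective linear maps $\C^r\to V$. The smooth quasi-projective varieties $U_r/G$ approximate $BG$ as $r\to\infty$. We fix $r$ and put $U=U_r$, $Y=U/G$ and $d=\dim Y$. It suffices to show that
\begin{equation}\label{goalEq}
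K_{\mathrm{odd}}(Y)\longrightarrow K_{\mathrm{odd}}(BG)
\end{equation}
is zero. Note that $Y$ is linear over $BG$ and therefore K\"unneth.

\smallbreak
First, we compactify $Y$. The points $[u:1]$ with $u\in U$ are stable points of $\PP(\Hom(\C^r,V)\oplus\C)$. Kirwan's partial desingularization \cite{Ki} yields a smooth projective $G$-variety with a linearization for which all semistable points are stable, and whose stable locus $X$ contains $U$ as an open subset. Let $H\subset G$ be a maximal compact subgroup and $M\subset X$ the zero set of the moment map. Then $M$ is a closed $H$-manifold with finite stabilizers, and $X=G\times_HM$. The tangent bundle of $M$ is the sum of the adjoint representation $\mathfrak h$ and a complex bundle of rank $d$. Moreover, $Y=(M\cap U)/H$.

\smallbreak
Next, we use duality as in \cite{Ch}. For a spectrum $T$ with $H$-action there is a natural norm map $(S^{\mathfrak h}\wedge T)_{hH}\to T^{hH}$, whose cofibre is the Tate spectrum \cite{GM}. The Tate spectrum of $K$ vanishes for every finite group \cite{GS}. By induction over cells, the norm map is therefore an equivalence for $T=K\wedge N^{-TN}$, whenever $N$ is a compact $H$-manifold with finite stabilizers. Atiyah duality identifies this $T$ with the function spectrum $F(N/\partial N,K)$. Together with the Thom isomorphism, we obtain
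\[
K_{2d-i}(N_{hH})\cong K_H^i(N,\partial N)
\]
for compact $H$-stable submanifolds $N\subset M$ of codimension $0$, naturally in $N$. We apply this to $M$ and to an exhaustion of $M\cap U$. It identifies $K_{2d-i}(Y)\to K_{2d-i}(X_{hG})$ with the extension by zero
\begin{equation}\label{extEq}
K_c^i(Y)\longrightarrow K_G^i(X).
\end{equation}
Since \eqref{goalEq} factors through $K_{\mathrm{odd}}(X_{hG})$, it remains to show that \eqref{extEq} vanishes for odd $i$.

\smallbreak
The group $K_G^i(X)$ is the inverse limit of the $K^i(X_l)$, where $X_l=(X\times U_l)/G$. Let $\Delta=(U\times U_l)/G$ be the preimage of the open set $Y\subset X/G$ in $X_l$. As the graph of its projection to $Y$, the variety $\Delta$ is a smooth closed subvariety of $Y\times X_l$. By the projection formula, the image of $a\in K^i_c(Y)$ in $K^i(X_l)$ equals
\[
\mathrm{pr}_{2!}\big(\mathrm{pr}_1^*a\cdot[\Delta]\big).
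\]
The class $[\Delta]$ comes from algebraic cobordism $\Omega_*(Y\times X_l)$. By Levine and Morel \cite{LM}, algebraic cobordism is a non-negatively graded module over the Lazard ring $\mathbb L$ and satisfies $\Omega_*\otimes_{\mathbb L}\Z=\CH_*$. As $Y$ is K\"unneth, the graded Nakayama lemma shows that $\Omega_*(Y\times X_l)$ is spanned by exterior products. Hence $[\Delta]=\sum_\nu y_\nu\times b_\nu$, with classes of even degree $y_\nu\in MU^*(Y)$ and $b_\nu\in MU^*(X_l)$. The image of $a$ is then $\sum_\nu(\int_Yay_\nu)\,b_\nu$. For odd $i$, the integrals lie in $K^{\mathrm{odd}}(\mathrm{pt})=0$.
\end{proof}

\bigbreak
\begin{center}{\bf\large Part II: The K\"unneth property, type by type}\end{center}

\noindent
We now prove Proposition \ref{g1Prop}. The group $G_1$ has four orbits on $\PP(\Sigma)$. Sections \ref{acSec} and \ref{bSec} deal with the stabilizers of the three smaller orbits. The stabilizer of the open orbit is disconnected and requires most of the work. It is treated in Sections \ref{normSec} and \ref{twSec}.

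\section{Groups of types $A_5\times A_1$ and $C_3\times A_1$}\label{acSec}

Products of general linear groups, diagonalizable groups and the groups $\SL_r$ are K\"unneth. So are $\mathrm O_3=\PGL_2\times\mu_2$ and hence $\PGL_2$, because $\mathrm O_3$ is the stabilizer of the open orbit of $\GL_3$ on quadratic forms.

\begin{lemma}\label{aLem}
The groups $(\GL_2\times\GL_{r_1}\times\dots\times\GL_{r_l})/\Gm$ are K\"unneth. So are $(\SL_6\times\SL_2)/\mu_2$ and $(\Sp_6\times\SL_2)/\mu_2$.
\end{lemma}

\begin{proof}
We use induction on $\sum r_i$, starting from $\PGL_2$. If $r_1=1$, the group is a product of general linear groups. If $r_1\geqslant2$, it has two orbits on $\Hom(\C^2,\C^{r_1})\setminus0$. In rank $2$, the reductive part of the stabilizer is of the same form, with $r_1-2$ in place of $r_1$. In rank $1$, it is a product of general linear groups.

In particular, $(\GL_6\times\SL_2)/\mu_2=(\GL_6\times\GL_2)/\Gm$ is K\"unneth. The last two groups are the kernel of the determinant of $\GL_6$ in this group and the stabilizer of its open orbit on $\Lambda^2\C^6$.
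\end{proof}

\section{A group of type $B_3\times A_1\times A_1$}\label{bSec}

We use two facts from Igusa's classification of spinors \cite{Ig}. The group $\Spin_7$ has two orbits on the projective space of its spin representation. The stabilizers of corresponding vectors have reductive parts $G_2$ and $\SL_3$. The group $\Spin_{10}$ has two orbits on the non-zero vectors of a half-spin representation. Here the reductive parts are $\Spin_7$ and $\SL_5$.

\begin{lemma}\label{bLem}
The group $(\Spin_7\times\SL_2\times\SL_2)/\mu_2$ is K\"unneth.
\end{lemma}

\begin{proof}
The open orbit of $\GL_7$ on $\Lambda^3\C^7$ has stabilizer $G_2\times\mu_3$, so $G_2$ is K\"unneth. The two line stabilizers of $\Spin_7$ are $G_2\times\mu_2$ and an extension of $\Gm$ by a group with reductive part $\SL_3$. Hence $\Spin_7$ is K\"unneth, and then so is $\Spin_{10}$.

Put $J=(\Spin_7\times\SL_2)/\mu_2$. This is the preimage of $\SO_7\times\SO_3$ in $\Spin_{10}$. The non-degenerate $3$-planes in $\C^{10}$ form an open orbit with stabilizer $(J\times\mu_4)/\mu_2$, where $\mu_4$ is the centre of $\Spin_{10}$. This stabilizer and $J$ are both kernels of surjective characters of $(J\times\Gm)/\mu_2$. Thus $J$ is K\"unneth.

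Finally, the group in the lemma has two orbits on $\PP(\C^2\otimes\C^2)$. One stabilizer is $J\times\mu_2$. The reductive part of the other is an extension of a torus by $\Spin_7$.
\end{proof}

\section{A norm equation}\label{normSec}

We view $B\mathrm O_3$ as the stack of non-degenerate quadratic spaces $\psi$ of rank $3$. Let $q=\langle1\rangle\perp\psi$, and write vectors of $q$ as $s=(\sigma,\xi)$. Let $E=1\oplus\det\psi$ be the discriminant algebra. It is \'etale of rank $2$, and we normalize its norm form as $N(x,y)=x^2+y^2$. Define $\HH_j$ to be the stack of tuples $(\psi,s_1,\dots,s_j,z)$ with $z\in E$ and
\[
q(s_1)\cdots q(s_j)=N(z)\neq0 .
\]
The aim of this section is the following.

\begin{proposition}\label{normProp}
The stacks $\HH_1$ and $\HH_3$ are K\"unneth.
\end{proposition}

We repeatedly need that
\begin{equation}\label{circEq}
\mathcal C:=[\{z_1z_2=1\}/C_2]
\end{equation}
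is K\"unneth, where $C_2$ exchanges the coordinates. Indeed, it consists of two copies of $B\mu_2$ and an open subset of the affine line.

\subsection{One vector}\label{oneSec}
The equation of $\HH_1$ reads $(\sigma+x)(\sigma-x)=y^2-\psi(\xi)$. Where $\sigma+x\neq0$, we solve for $\sigma-x$ and obtain a stack linear over $B\mathrm O_3$. The complement is linear over $[\{\psi(\xi)=y^2\}/\mathrm O_3]$. The vertex of this cone gives $B\mathrm O_3$. The projective quadric consists of the two orbits $y=0$ and $y\neq0$, and both stabilizers have reductive part $\Gm\times\mu_2$. Hence $\HH_1$ is K\"unneth.

We also need the stack $\HH_1'$ of objects of $\HH_1$ together with an isotropic line in $\psi$. The stabilizer of such a line has reductive part $\Gm\times\mathrm O_1$. So $\HH_1'$ is K\"unneth if this holds for
\[
[\{\sigma^2+t^2+bc=x^2+y^2\neq0\}/\mathrm O_1],
\]
where $\mathrm O_1$ changes the signs of $t$ and $y$. Where $b\neq0$, we solve for $c$. Where $b=0$, the equation says that $\alpha=(\sigma,t)\in E$ has the same norm as $z$. Replacing $z$ by $z/\alpha$ shows that this stratum is linear over $\mathcal C$.

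\subsection{Three vectors in special position}
We stratify $\HH_3$ according to the span $W$ of $\xi_1$ and $\xi_2$ in $\psi$. Put $\delta_i=q(s_i)$ and $\delta=\delta_1\delta_2$.

If $W=0$, then replacing $z$ by $z/(\sigma_1\sigma_2)$ identifies the stratum with $\Gm^2\times\HH_1$.

Suppose that $W$ is degenerate. Its radical is an isotropic line $\ell$, and $W=\ell$ or $W=\ell^\perp$. The quadratic line $\ell^\perp/\ell$ is isometric to $\det\psi$. Hence $s_1$ and $s_2$ have images $\alpha_1,\alpha_2\in E$ with $N(\alpha_i)=\delta_i$. After replacing $z$ by $z/(\alpha_1\alpha_2)$, each of the two strata is linear over $\HH_1'$.

Next, let $W$ be a non-degenerate line. Then $1\oplus W$ is a quadratic \'etale algebra with norm form $q$. It contains $\lambda=s_1s_2$, and $q(\lambda)=\delta$. Writing $s_3=(u,t)$ with $u\in1\oplus W$ and $t\in W^\perp$, we have
\[
\delta\,q(s_3)=q(\lambda u)+\delta\,\psi(t).
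\]
We replace $u$ by $\lambda u$ and multiply the form on the plane $W^\perp$ by $\delta$. This does not change $E$, up to canonical isomorphism. The stratum thereby becomes the stack of objects of $\HH_1$ equipped with a non-degenerate line $W$ and two units of $1\oplus W$ that are not both scalars. It is linear over the projective bundle $\PP(\psi)$ on $\HH_1$.

By Section \ref{oneSec}, all these strata are K\"unneth.

\subsection{Three vectors in general position}
It remains to treat the case where $W$ is a non-degenerate plane. The vectors $(1,0)$, $s_1$, $s_2$ have Gram matrix
\[
\varphi=\begin{pmatrix}1&\sigma_1&\sigma_2\\ \sigma_1&\delta_1&g\\ \sigma_2&g&\delta_2\end{pmatrix},
\qquad
m:=\det\varphi=(\delta_1-\sigma_1^2)(\delta_2-\sigma_2^2)-\gamma^2,
\]
where $\gamma=g-\sigma_1\sigma_2$. Let $B\subset\C^5$ be the set of these matrices with $\delta m\neq0$. The orthogonal complement of the three vectors is an arbitrary quadratic line, and $\det\psi$ is this line scaled by $m$. Write $s_3=(u,t)$ with $u\in\C^3$. Then our stratum is open in the quotient of
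\begin{equation}\label{coreEq}
\big\{(\varphi,u,x,t,y)\in B\times\C^6:\ \delta\varphi(u)-x^2=my^2-\delta t^2\big\}
\end{equation}
by $\mu_2$, which changes the signs of $t$ and $y$. We divide this quotient into three parts.

\smallbreak
\emph{First part: $my^2\neq\delta t^2$.} The pair $\pm(t,y)$ is determined by $[t:y]$ and the value of the left-hand side in \eqref{coreEq}. So this part is open in $B\times\C^4\times\PP^1$.

\smallbreak
\emph{Second part: $t=y=0$.} This is the product of $B\mu_2$ with the variety $\{\delta\varphi(u)=x^2\}$. We stratify according to which coordinates of $u$ vanish. If at least two of them are non-zero, we solve for an off-diagonal entry of $\varphi$. If exactly one is non-zero, we solve for $\delta_1$ or $\delta_2$. If $u=0$, then $x=0$. All strata are open subsets of affine spaces.

\smallbreak
\emph{Third part: $my^2=\delta t^2\neq0$.} With $\rho=t/y$, this part is $\Gm\times R$, where
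\begin{align*}
\widetilde B&=\{(\varphi,\rho)\in B\times\Gm:\ m=\delta\rho^2\},\\
R&=\{(\varphi,\rho,u,x)\in\widetilde B\times\C^4:\ \delta\varphi(u)=x^2\}.
\end{align*}
We regard $\widetilde B$ as the closed subvariety $u=0$, $x=0$ of $R$. The next two lemmas complete the proof of Proposition \ref{normProp}.

\begin{lemma}
The variety $\widetilde B$ is K\"unneth.
\end{lemma}

\begin{proof}
Its equation can be written as
\[
\delta_1\big(\delta_2(1-\rho^2)-\sigma_2^2\big)=\sigma_1^2(\delta_2-\sigma_2^2)+\gamma^2 .
\]
Where the coefficient of $\delta_1$ is non-zero, we solve for $\delta_1$. On the complement, $\delta_1$ is free and the equations are
\[
\sigma_2^2=\delta_2(1-\rho^2),\qquad \sigma_1^2\rho^2\delta_2+\gamma^2=0 .
\]
If $\sigma_1=0$, then $\gamma=0$. In this case we solve for $\delta_2$ when $\rho^2\neq1$, and find $\sigma_2=0$ when $\rho=\pm1$. If $\sigma_1\neq0$, we take $c=\sqrt{-1}\,\gamma/(\sigma_1\rho)$ as a coordinate in place of $\gamma$. Then $\delta_2=c^2$, and the only remaining equation is $(\sigma_2/c)^2+\rho^2=1$. This conic is isomorphic to $\Gm$. Hence all strata are open subsets of affine spaces.
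\end{proof}

\begin{lemma}
The variety $R\setminus\widetilde B$ is K\"unneth.
\end{lemma}

\begin{proof}
Equip $\C^3$ with the form $\nu(a,b,c)=b^2+ac$. Let $F$ be the variety of bases $(f_0,f_1,f_2)$ of $\C^3$ with
\[
\nu(f_0)^3=\nu(f_1)\nu(f_2)\neq0 .
\]
A basis is determined up to $\SO_3$ by its Gram matrix and a square root of the Gram determinant. On $\widetilde B$ we have $\det(\delta\varphi)=(\delta^2\rho)^2$, and the diagonal of $\delta\varphi$ is $(\delta,\delta\delta_1,\delta\delta_2)$. Taking $\delta\varphi$ as the Gram matrix therefore gives $\widetilde B\cong F/\SO_3$. With $v=\sum u_if_i$, we get
\[
R\cong\big(F\times\{(v,x):\nu(v)=x^2\}\big)/\SO_3 .
\]
The projective quadric $\nu(v)=x^2$ has two $\SO_3$-orbits, and both stabilizers have reductive part $\Gm$. Thus it suffices to show that $F$ is K\"unneth.

Write $f_i=(a_i,b_i,c_i)$ and stratify by the vanishing of the $a_i$. If $a_i\neq0$, we use $\nu(f_i)$ as a coordinate in place of $c_i$. If $a_i=0$, then $\nu(f_i)=b_i^2$. So every stratum is open in the product of an affine space and a closed subgroup of $\Gm^3$. Such a subgroup is a finite disjoint union of tori.
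\end{proof}

\section{The twisted group of type $A_5\times A_1$}\label{twSec}

Let $\theta$ be the involution of $\SL_6$ with fixed group $\Sp_6$. Put
\[
\Theta:=\big((\SL_6\times\SL_2)/\mu_2\big)\rtimes C_2,
\]
where $C_2$ acts by $(\theta,\mathrm{id})$.

\begin{proposition}\label{thetaProp}
The group $\Theta$ is K\"unneth.
\end{proposition}

We interpret $B\Theta$ as a stack of hermitian forms. Diagonalizing these forms will lead to the norm equation of Section \ref{normSec}.

\subsection{Hermitian forms}
Since $\mathrm O_3=\PGL_2\times C_2$, an object of $B\mathrm O_3$ is a pair of a quaternion algebra $Q$ and a quadratic \'etale algebra $E$. The algebra $D=Q\otimes E$ carries the unitary involution $\tau$ given by the product of the two conjugations. The reduced norm on its $\tau$-symmetric elements is the form $q$ of Section \ref{normSec}. Conversely, $(D,\tau)$ determines $Q$, and every unitary involution on an Azumaya $E$-algebra of degree $2$ arises in this way, compare \cite[(2.22)]{KMRT}.

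A locally free $D$-module $M$ has a reduced determinant $\Nrd M$, which is an invertible $E$-module. A hermitian form $h$ on $M$ induces one on $\Nrd M$, and we write $(\Nrd h)(z)$ for its value at $(z,z)$. Let $\HH_{j,k}$ be the stack of tuples
\[
(Q,E,s_1,\dots,s_j,M,h,z),
\]
where the $s_i\in D^\times$ are symmetric, $(M,h)$ is a non-degenerate hermitian $D$-module of rank $k$, and $z\in\Nrd M$ satisfies
\[
(\Nrd h)(z)=q(s_1)\cdots q(s_j).
\]
Clearly $\HH_{j,0}=\HH_j$. Moreover, all objects of $\HH_{0,3}$ are locally isomorphic to the split one with $h=\langle1,1,1\rangle$ and $z=1$. Its automorphism group is $\SL_6\rtimes(\PGL_2\times C_2)$, where $C_2$ acts by $\theta$ and $\PGL_2$ acts through the diagonal $\SL_2\subset\Sp_6$. This group is $\Theta$, so that $\HH_{0,3}=B\Theta$.

For $k\geqslant1$, we also need a presentation by matrices. The automorphism group of the split triple $(E,D,M)$ is $A\wr C_2$, with $A=(\GL_2\times\GL_{2k})/\Gm$. Hermitian matrices over $E=\C\times\C$ are the same as complex matrices, on which $C_2$ acts by transposition. The involution $\tau$ is adjoint to a matrix $h_0\in\GL_2$, which is unique up to a scalar. Then $s_i=h_0^{-1}h_i$ and $h(v,v')=h_0^{-1}v^*Hv'$ for certain $h_i\in\GL_2$ and $H\in\GL_{2k}$. Consequently,
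\begin{equation}\label{presEq}
\HH_{j,k}=[Y/(A\wr C_2)],\qquad Y=\widehat Y/\Gm .
\end{equation}
Here $\Gm$ rescales all matrices simultaneously, and $\widehat Y$ is the variety of tuples $(h_0,\dots,h_j,H,z_1,z_2)$ with
\begin{equation}\label{detEq}
z_1z_2\det H=(\det h_0)^{k-j}\det h_1\cdots\det h_j .
\end{equation}
The group $C_2$ exchanges $z_1$ and $z_2$. Let $Y'\subset Y$ be the locus where the upper left $2\times2$ block of $H$ is $\mathrm{diag}(0,c)$ for some $c\neq0$.

\subsection{Gaussian elimination}

\begin{lemma}\label{gaussLem}
The varieties $Y$, $Y'$ and the stacks $[Y/C_2]$, $[Y'/C_2]$ are K\"unneth.
\end{lemma}

\begin{proof}
We may work before dividing by $\Gm$. The assertion on the varieties follows by solving \eqref{detEq} for $z_2$.

We claim that $\GL_r$ has a stratification, permuted by transposition, with the following properties. Every stratum is isomorphic to an open subset of an affine space. On a stable stratum, transposition permutes the coordinates. There, up to sign, the determinant is a product of fixed coordinates and of terms $ab$ in which $a$ and $b$ are exchanged.

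To see this, let $P\in\GL_r$. If $P_{11}\neq0$, we use the first row, the first column and the Schur complement of $P_{11}$ as coordinates. If $P_{11}=0$, let $i$ and $i'$ be the positions of the first non-zero entries in the first row and the first column. The loci with $i\neq i'$ are open in affine spaces and are exchanged in pairs. If $i=i'$, the principal block indexed by $\{1,i\}$ has determinant $-P_{1i}P_{i1}$. Then we use the entries of these two rows and columns that are not required to vanish, together with the Schur complement of the block. Since Schur complements commute with transposition, the claim follows by induction. It also holds for the matrices $H$ occurring in $Y'$. Here we first form the Schur complement of $H_{22}$, which is an arbitrary invertible matrix with upper left entry $0$.

Now stratify all the matrices in \eqref{detEq} in this way. The quotient of a pair of exchanged strata is open in an affine space. On a stable stratum, we can multiply $z_1$ and $z_2$ by conjugate Laurent monomials such that \eqref{detEq} becomes
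\[
z_1z_2=\pm c_1\cdots c_l,
\]
with distinct fixed coordinates $c_1,\dots,c_l$. If $l\geqslant1$, we solve for $c_1$, and the quotient is linear over $BC_2$. If $l=0$, it is linear over the stack $\mathcal C$ of \eqref{circEq}.
\end{proof}

\subsection{Induction on the rank}

\begin{lemma}\label{indLem}
Let $k\geqslant1$. Assume that $\HH_{j+1,k-1}$ is K\"unneth and, if $k\geqslant2$, that $\HH_{j,k-2}$ is K\"unneth. Then so is $\HH_{j,k}$.
\end{lemma}

\begin{proof}
We regard $M$ as a vector bundle on $\HH_{j,k}$ and stratify $M\setminus0$. Geometrically, a vector $v\in M$ is a pair of linear maps $\C^2\to\C^{2k}$. We record their ranks $r_1,r_2$ and the rank of the $2\times2$ matrix $s=h(v,v)$.

Let $S_r\subset A$ be the stabilizer of a linear map of rank $r$. Then $S_0=A$, and the reductive part of $S_2$ is $(\GL_2\times\GL_{2k-2})/\Gm$. Both groups map onto $\PGL_2$. The group $S_1$ maps onto a Borel subgroup, and its reductive part is $\Gm\times\GL_{2k-1}$. There are five cases.

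\smallbreak
(1) Suppose that $s$ is invertible. Then $M=vD\perp M'$. Putting $s_{j+1}=s$ and multiplying $z$ by $q(s)$ identifies the stratum with $\HH_{j+1,k-1}$.

\smallbreak
(2) Suppose that $r_1=r_2=2$ and $s=0$, so that $k\geqslant2$. Adding a hyperbolic plane defines a morphism from $\HH_{j,k-2}$ to this stratum. Its fibre consists of the vectors $v'$ with $h(v,v')=1$ and $h(v',v')=0$. The class of $v'$ modulo $vD$ ranges over a torsor under $v^\perp/vD$. Its isotropic lifts form a torsor under the skew elements of $D$. Thus Lemma \ref{ruleLem}(ii) applies.

\smallbreak
(3) Suppose that $r_1=r_2=2$ and $s$ has rank $1$. We normalize both components of $v$ to be the inclusion of the first two coordinates. Then $s$ corresponds to the upper left block of $H$. We normalize the left and right kernels of this block to be the first coordinate line. So the stratum is $[Y'/(S\wr C_2)]$, where $S\subset S_2$ is the preimage of a Borel subgroup of $\PGL_2$. The reductive part of $S$ is $\Gm\times\GL_{2k-2}$. Hence the stratum is K\"unneth by Lemmas \ref{gaussLem} and \ref{ruleLem}(v).

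\smallbreak
(4) If $r_1=r_2=1$, the stratum is $[Y/(S_1\wr C_2)]$, and the same two lemmas apply.

\smallbreak
(5) If $r_1\neq r_2$, the stratum is $[Y/(S_{r_1}\times S_{r_2})]$. We solve \eqref{detEq} for $z_2$ and project to the class of $h_0$. This shows that the stratum is linear over $[\PGL_2/(S_{r_1}\times S_{r_2})]$. One of the two ranks is $0$ or $2$, so the action on $\PGL_2$ is transitive. The stabilizer is a fibre product of $S_{r_1}$ and $S_{r_2}$ over $\PGL_2$. If one of the ranks is $1$, its reductive part is a product of general linear groups. Otherwise, its reductive part is $(\GL_2\times\GL_{2k}\times\GL_{2k-2})/\Gm$, which is K\"unneth by Lemma \ref{aLem}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{thetaProp}]
By Proposition \ref{normProp}, the stacks $\HH_{1,0}$ and $\HH_{3,0}$ are K\"unneth. Lemma \ref{indLem} then gives the same conclusion for $\HH_{0,1}$, $\HH_{2,1}$, $\HH_{1,2}$ and finally $\HH_{0,3}=B\Theta$.
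\end{proof}

\section{The group of type $D_6\times A_1$}\label{dSec}

We first recall the classification of spinors in dimension $12$ from \cite[Prop.~3]{Ig}. Write the vector representation as $U\oplus U^*$, and identify $\Sigma$ with the even part of the exterior algebra of $U$. Let $e_1,\dots,e_6$ be a basis of $U$. The group $\Spin_{12}$ preserves a non-zero quartic form on $\Sigma$ and has four orbits on $\PP(\Sigma)$. The following table lists representing vectors and the reductive parts of the stabilizers of these vectors.
\[
\begin{array}{l|l|l}
\text{vector}&\text{reductive part}&\text{action on }\C^{12}\\ \hline
1&\SL_6&U\oplus U^*\\
1+e_1e_2e_3e_4&\Spin_7\times\SL_2&\C^8\oplus\C^2\oplus\C^2\\
e_1e_2+e_3e_4+e_5e_6&\Sp_6&U\oplus U^*\\
1+c\,e_1\cdots e_6,\ c\neq0&\SL_6&U\oplus U^*
\end{array}
\]
The first three orbits of vectors are stable under scaling and make up the non-zero part of the null cone. In the last row, $\SL_6$ is the whole stabilizer. In every row, the element $-1$ of the stabilizer acts by $-1$ on $\C^{12}$ and fixes a non-zero vector of $\Sigma$. Therefore it equals $\epsilon$.

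\begin{proof}[Proof of Proposition \ref{g1Prop}]
We show that the four stabilizers of $G_1$ on $\PP(\Sigma)$ are K\"unneth. The first three map onto $\Gm$, and the kernels have reductive parts
\[
(\SL_6\times\SL_2)/\mu_2,\qquad(\Spin_7\times\SL_2\times\SL_2)/\mu_2,\qquad(\Sp_6\times\SL_2)/\mu_2 .
\]
These are K\"unneth by Lemmas \ref{aLem} and \ref{bLem}.

For the open orbit, write $\C^{12}=\C^6\otimes\C^2$ as a tensor product of symplectic spaces, such that $U$ and $U^*$ correspond to the coordinate lines of $\C^2$. This gives a homomorphism $\SL_2\to\Spin_{12}$. Its diagonal torus acts on $\Lambda^0U,\Lambda^2U,\Lambda^4U,\Lambda^6U$ with weights $-3,-1,1,3$. Let $w$ be the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then $w$ has order $4$, acts on $\SL_6$ by $\theta$ and exchanges $\Lambda^0U$ with $\Lambda^6U$. Moreover, $w^2=-1$ on $\Sigma$.

It follows that $1-\sqrt{-1}\,w(1)$ is a vector as in the last row of the table, and that $w$ multiplies it by $\sqrt{-1}$. Because of the quartic invariant, the stabilizer of its line can act on this line only by fourth roots of unity. Hence the stabilizer of the line in $G_1$ is
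\[
\big((\SL_6\times\SL_2)/\mu_2\big)\rtimes\langle w\rangle\cong\Theta\times_{C_2}C_4 .
\]
If $\chi:\Theta\to\{\pm1\}$ denotes the projection, this is the kernel of the surjective character $(g,t)\mapsto\chi(g)t^{-2}$ of $\Theta\times\Gm$. It is K\"unneth by Proposition \ref{thetaProp} and Lemma \ref{ruleLem}(iv).
\end{proof}

This completes the proof of Theorem \ref{mainThm}.

\begin{thebibliography}{99}

\bibitem{Ad} J.~F.~Adams, \emph{Lectures on exceptional Lie groups}, University of Chicago Press, 1996.

\bibitem{BG} J.~C.~Becker and D.~H.~Gottlieb, \emph{The transfer map and fiber bundles}, Topology \textbf{14} (1975), 1--12.

\bibitem{BS} S.~Bloch and V.~Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. \textbf{105} (1983), 1235--1253.

\bibitem{Ch} M.~C.~Cheng, \emph{Poincar\'e duality in Morava $K$-theory for classifying spaces of orbifolds}, preprint, 2013.

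\bibitem{EG} D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.

\bibitem{Ga} S.~Garibaldi, \emph{Cohomological invariants: exceptional groups and spin groups}, Mem. Amer. Math. Soc. \textbf{200} (2009), no.~937.

\bibitem{GM} J.~P.~C.~Greenlees and J.~P.~May, \emph{Generalized Tate cohomology}, Mem. Amer. Math. Soc. \textbf{113} (1995), no.~543.

\bibitem{GS} J.~P.~C.~Greenlees and H.~Sadofsky, \emph{The Tate spectrum of $v_n$-periodic complex oriented theories}, Math. Z. \textbf{222} (1996), 391--405.

\bibitem{Ig} J.-I.~Igusa, \emph{A classification of spinors up to dimension twelve}, Amer. J. Math. \textbf{92} (1970), 997--1028.

\bibitem{IY} K.~Inoue and N.~Yagita, \emph{The complex cobordism of $BSO_n$}, Kyoto J. Math. \textbf{50} (2010), 307--324.

\bibitem{KaY} M.~Kameko and N.~Yagita, \emph{The Brown--Peterson cohomology of the classifying spaces of the projective unitary groups $PU(p)$ and exceptional Lie groups}, Trans. Amer. Math. Soc. \textbf{360} (2008), 2265--2284.

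\bibitem{Ki} F.~C.~Kirwan, \emph{Partial desingularisations of quotients of nonsingular varieties and their Betti numbers}, Ann. of Math. \textbf{122} (1985), 41--85.

\bibitem{KW} N.~Kitchloo and W.~S.~Wilson, \emph{The Morava $K$-theory of $BO(q)$ and $MO(q)$}, Algebr. Geom. Topol. \textbf{15} (2015), no.~5.

\bibitem{KMS} A.~Kono, M.~Mimura and N.~Shimada, \emph{On the cohomology mod $2$ of the classifying space of the $1$-connected exceptional Lie group $E_7$}, J. Pure Appl. Algebra \textbf{8} (1976), 267--283.

\bibitem{KY} A.~Kono and N.~Yagita, \emph{Brown--Peterson and ordinary cohomology theories of classifying spaces for compact Lie groups}, Trans. Amer. Math. Soc. \textbf{339} (1993), 781--798.

\bibitem{Kr} I.~Kriz, \emph{Morava $K$-theory of classifying spaces: some calculations}, Topology \textbf{36} (1997), 1247--1273.

\bibitem{La} P.~S.~Landweber, \emph{Elements of infinite filtration in complex cobordism}, Math. Scand. \textbf{30} (1972), 223--226.

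\bibitem{LM} M.~Levine and F.~Morel, \emph{Algebraic cobordism}, Springer, 2007.

\bibitem{KMRT} M.-A.~Knus, A.~Merkurjev, M.~Rost and J.-P.~Tignol, \emph{The book of involutions}, Amer. Math. Soc., 1998.

\bibitem{RWY} D.~C.~Ravenel, W.~S.~Wilson and N.~Yagita, \emph{Brown--Peterson cohomology from Morava $K$-theory}, $K$-Theory \textbf{15} (1998), 147--199.

\bibitem{To99} B.~Totaro, \emph{The Chow ring of a classifying space}, in: Algebraic $K$-theory (Seattle, 1997), Proc. Sympos. Pure Math. \textbf{67}, Amer. Math. Soc., 1999, 249--281.

\bibitem{To16} B.~Totaro, \emph{The motive of a classifying space}, Geom. Topol. \textbf{20} (2016), 2079--2133.

\bibitem{Ve} G.~Vezzosi, \emph{On the Chow ring of the classifying stack of $\PGL_{3,\C}$}, J. Reine Angew. Math. \textbf{523} (2000), 1--54.

\end{thebibliography}

\end{document}
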